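# Gluing two figure-eight knot complements: a short proof of Button's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue two figure-eight knot exteriors so that their meridians match. Button showed that the fundamental group of the resulting closed manifold embeds in $SL(2,\mathbb C)$ exactly when the longitudes also match, although the group is always CSA. We give a short proof. The obstruction is a pigeonhole argument: a twisted gluing would give four distinct roots of a cubic. The embedding is written down directly from the hyperbolic structure. Both parts rest on one identity for $2\times2$ matrices.

## 1. The theorem

The figure-eight knot group is
$$K=\langle a,b\mid wa=bw\rangle,\qquad w=a^{-1}bab^{-1}.$$
Its peripheral subgroup $P\cong\mathbb Z^2$ has as a basis the meridian $a$ and the longitude
$$\ell=ba^{-1}b^{-1}a^2b^{-1}a^{-1}b.$$
Take two copies $K_1,K_2$ of $K$. For $n\in\mathbb Z$, amalgamate them along their peripheral subgroups to form
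$$\Gamma_n=\langle K_1,K_2\mid a_2=a_1,\ \ \ell_2=a_1^{\,n}\ell_1\rangle .$$
These are the fundamental groups of the closed manifolds obtained by matching the meridians, and $n=0$ is the case where the longitudes also match. Orientation conventions make no difference, as we check in §2.

A subgroup $S\le G$ is *malnormal* if $gSg^{-1}\cap S=1$ for all $g\in G\setminus S$. A group is *CSA* if its maximal abelian subgroups are malnormal. A CSA group is *commutative transitive*: its nontrivial elements have abelian centralisers.

**Theorem** (Button [2, §5]).

1. *If $n\ne0$, then $\Gamma_n$ does not embed in $SL(2,\mathbb C)$.*
2. *The group $\Gamma_0$ embeds in $SL(2,\mathbb C)$.*
3. *Every $\Gamma_n$ is CSA, and hence commutative transitive.*

Parts 1 and 3 are Theorem 5.2 of [2]. Part 2 is deduced there from Propositions 3.2 and 5.3.

### Previous work

The only earlier proof of the whole theorem that I know is Button's.

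For part 1, he starts from Whittemore's explicit parametrisation of the nonabelian representations of $K$ [11]. He computes the trace of the longitude and eliminates a variable to show that it depends only on the trace of the meridian. The same relation is encoded in the A-polynomial [3]. This does not settle the case of a parabolic meridian, which needs a separate matrix calculation.

For part 2, he proves that representations with transcendental meridian eigenvalue are faithful, by an elimination argument and specialisation to the discrete representation. He then applies Shalen's combination theorem [10, Proposition 1.3]. For part 3, he invokes a combination theorem for CSA groups.

In related work, Long and Reid [6] embedded $\Gamma_0$ discretely in $SO(4,1)$. Shalen's leading-coefficient method has recently been developed by Douba and Tsouvalas [5], and by Wise [12] and Wu and Ye [13] in their proofs that compact 3-manifold groups are linear.

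### What is new

The main contribution is the proof of part 1. We count representations without finding them, and use the mirror symmetry of the knot to produce too many. We need no parametrisation of the representation variety, never compute the matrix or trace of a longitude, and have no separate parabolic case. The argument also gives more: for $n\neq0$, the group $\Gamma_n$ does not embed in $SL(2,k)$ for any field $k$. The triangular normal form we use is Riley's [8], and the symmetries of $K$ go back to Dehn [4].

For part 2, we work at the discrete representation itself and conjugate one factor by a unipotent matrix. This removes the need to deform the representation and prove that the deformation is faithful. The technique is not new: it is Shalen's method, in a unipotent form also used in [5, 12]. We give the short argument in full. Part 3 is a standard tree argument, also given in full.

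## 2. Preliminaries

We use normal forms in amalgamated products and the Bass–Serre tree [9]. The only substantial input is the hyperbolic structure of the knot complement, which Button also uses.

Put $E=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, and write $c(X)$ for the lower left entry of a $2\times2$ matrix $X$. The identity behind parts 1 and 2 is
$$EXE=c(X)\,E. \tag{$*$}$$

**The hyperbolic structure** (Riley [7]). Let $\omega=e^{2\pi i/3}$. The assignment
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\-\omega&1\end{pmatrix}$$
identifies $K$ with a torsion-free lattice in $SL(2,\mathbb C)$. In particular, $K$ is not solvable. The cusp group $P$ consists of matrices of the form $\pm(I+zE)$ and is the full stabiliser of $\infty$. Thus
$$c(g)\ne0\quad\text{for all }g\in K\setminus P. \tag{1}$$

**The mirror symmetry.** *There is an automorphism $\sigma$ of $K$ with $\sigma(a)=a$ and $\sigma(\ell)=\ell^{-1}$.*

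This is the classical amphichirality of the knot. Here is a direct check. Put $u=ba^{-1}$, so that $\ell=w^{-1}u^{-1}wu$. The substitution $a\mapsto a$, $b\mapsto bab^{-1}=aw$ sends
$$w\mapsto waw^{-1}a^{-1}=u,\qquad u\mapsto awa^{-1}=u^{-1}w.$$
It sends both $wa$ and $bw$ to $b$, so it defines an endomorphism $\sigma$ of $K$. Since $\sigma^2(b)=au=aba^{-1}$, the map $\sigma^2$ is conjugation by $a$, so $\sigma$ is an automorphism. Finally, $\sigma(\ell)=u^{-1}w^{-1}uw=\ell^{-1}$.

**Orientations.** A general gluing that matches the meridians has $a_2=a_1^{\pm1}$ and $\ell_2=a_1^n\ell_1^{\pm1}$. The knot is invertible: the automorphism $a\mapsto a^{-1}$, $b\mapsto b^{-1}$ also inverts $\ell$. Applying this automorphism and $\sigma$ to $K_2$ as necessary identifies the glued group with $\Gamma_n$ or $\Gamma_{-n}$.

## 3. Twisted gluings do not embed

**Lemma.** *For each $x\in\mathbb C$ there are, up to conjugation in $GL(2,\mathbb C)$, at most three faithful representations $\rho\colon K\to SL(2,\mathbb C)$ with $\operatorname{tr}\rho(a)=x$.*

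*Proof.* Fix $s$ with $s+s^{-1}=x$. Since $b=waw^{-1}$, both $\rho(a)$ and $\rho(b)$ have eigenvalues $s,s^{-1}$. They have no common eigenvector, because $K$ is not solvable. So we may take as a basis an $s$-eigenvector of $\rho(b)$ followed by an $s^{-1}$-eigenvector of $\rho(a)$. In this basis the lower left entry of $\rho(a)$ is nonzero. After rescaling one basis vector, $\rho(a)$ and $\rho(b)$ become
$$A=\begin{pmatrix}s&0\\1&s^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}s&z\\0&s^{-1}\end{pmatrix}.$$
The number $z$ therefore determines $\rho$ up to conjugation.

The defining relation of $K$ says that
$$BA^{-1}BAB^{-1}-A^{-1}BAB^{-1}A=0.$$
Regard the left side as a polynomial in $z$, with matrix coefficients depending only on $s$. Each factor $B^{\pm1}$ has degree one, with leading term $\pm zE$. So the second product has degree at most two. By $(*)$, the first has leading term
$$-z^3\,EA^{-1}EAE=-z^3\,c(A^{-1})\,c(A)\,E=z^3E.$$
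The upper right entry of the left side is thus a monic cubic in $z$, which has at most three roots. ∎

**Proof of part 1.** Suppose that $n\ne0$ and that $\Gamma_n$ embeds in $SL(2,\mathbb C)$. Restricting to the two factors gives faithful representations $\rho_1,\rho_2$ of $K$. Put $M=\rho_1(a)$ and $L=\rho_1(\ell)$. The four faithful representations
$$\rho_1,\qquad\rho_1\circ\sigma,\qquad\rho_2,\qquad\rho_2\circ\sigma$$
all send $a$ to $M$. They send $\ell$ respectively to
$$L,\qquad L^{-1},\qquad M^nL,\qquad M^{-n}L^{-1}. \tag{2}$$
These four matrices are distinct, since $M,L$ are a basis of a free abelian group and $n\ne0$.

By the lemma, some matrix $X$ conjugates one of the four representations to another. Then $X$ commutes with $M$. Now $M$ is not scalar, because $a$ is not central in $K$. A matrix commuting with a nonscalar $2\times2$ matrix is a polynomial in it, so $X$ also commutes with $L$. Conjugation by $X$ therefore fixes each of the four matrices (2), and cannot carry one to another. This is a contradiction. ∎

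This section applies word for word with $\mathbb C$ replaced by any algebraically closed field. Passing to algebraic closures gives the extension to arbitrary fields stated in §1.

## 4. The untwisted gluing embeds

**Proof of part 2.** View $K$ as Riley's subgroup of $SL(2,\mathbb Z[\omega])$. Choose a transcendental number $t$ and put $U=I+tE$, so that $U^{-1}=I-tE$. Since $U$ commutes with $P$, the maps
$$g\mapsto g\ \text{ on }K_1,\qquad g\mapsto UgU^{-1}\ \text{ on }K_2$$
define a homomorphism $\Gamma_0=K_1*_PK_2\to SL(2,\mathbb C)$. It is injective on each factor.

An element that is not conjugate into a factor is conjugate to a product $g_1g_2\cdots g_{2k}$, where $k\ge1$ and the $g_j$ lie alternately in $K_1\setminus P$ and $K_2\setminus P$. The image of this product is
$$g_1(I+tE)\,g_2(I-tE)\cdots g_{2k-1}(I+tE)\,g_{2k}(I-tE).$$
This is a polynomial in $t$ whose coefficients are matrices over $\mathbb Z[\omega]$. By $(*)$ and (1), its coefficient of $t^{2k}$ is
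$$(-1)^k g_1Eg_2E\cdots g_{2k}E=(-1)^k\,c(g_2)\cdots c(g_{2k})\,g_1E\ne0.$$
As $t$ is transcendental over $\mathbb Q(\omega)$, the image is not $I$. Hence the homomorphism is injective. ∎

*Remark.* No embedding of $\Gamma_0$ is discrete. Otherwise $\mathbb H^3/\Gamma_0$ would be homotopy equivalent to the double of the knot exterior, which is closed, orientable and aspherical. It would then have nonzero third homology and so be closed. But the group of a closed hyperbolic manifold cannot contain $P\cong\mathbb Z^2$.

## 5. The CSA property

**Proof of part 3.** It suffices to place each nontrivial element $g$ in a malnormal abelian subgroup $S$. Malnormality then makes $S$ the centraliser of $g$, and hence the only maximal abelian subgroup containing $g$.

We first do this in $K$, acting on the Riemann sphere. In a torsion-free Kleinian group, two nontrivial elements with a common fixed point have the same fixed set and commute [1, §5.1]. So the stabiliser $S$ of a fixed point of $g$ is abelian, and its nontrivial elements all have the same fixed set $F$, consisting of one or two points. If $h\in K$ and $hSh^{-1}\cap S\ne1$, then $hF=F$. A Möbius transformation that interchanges two points has order two, so $h$ fixes $F$ pointwise and lies in $S$. Thus $S$ is malnormal in $K$. In particular, $P$ is malnormal in $K$.

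The group $\Gamma_n$ is torsion-free, being an amalgam of torsion-free groups. Let it act on its Bass–Serre tree. Since $P$ is malnormal in each factor, no nontrivial element fixes two adjacent edges. Let $1\ne g\in\Gamma_n$.

*Suppose that $g$ fixes a vertex.* After conjugating, $g$ lies in some $K_i$, and so in an abelian subgroup $S$ that is malnormal in $K_i$. Distinct vertices in the same orbit are at distance at least two, so their stabilisers intersect trivially. Hence $K_i$ is malnormal in $\Gamma_n$, and therefore so is $S$.

*Suppose that $g$ fixes no vertex.* Then $g$ translates along a unique axis. The stabiliser $S$ of this line acts faithfully on it and is torsion-free, so it is an infinite cyclic group of translations. Every nontrivial element of $S$ has this line as its axis. If $hSh^{-1}\cap S\ne1$, then $h$ preserves the line, so $h\in S$. Thus $S$ is malnormal. ∎
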